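\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}\def\E{\mathbf E}\def\P{\mathbf P}
\def\cL{\mathcal L}\def\cD{\mathcal D}\def\cK{\mathcal K}
\def\eps{\varepsilon}\def\1{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}

\begin{document}
\title{Smooth Fit for Integro-PDEs with Obstacles and Multi-Modes Switching Problems Driven by a L\'evy Process: Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the principle of smooth fit holds for optimal stopping and switching of a L\'evy-driven equation in $\R^d$. No ellipticity, symmetry or scaling is assumed. For perpetual stopping and two-modes switching, the value function is differentiable at $x$ for all $C^1$ data if and only if the directions in which the state leaves $x$ are not contained in a closed hemisphere. More precisely, the possible jumps of the gradient at $x$ form exactly the cone dual to these directions. Regularity of the starting point for every half-space is not enough, even for $C^\infty$ payoffs. For a L\'evy state with three or more modes and smooth data, the exact condition is unbounded variation in every direction, and we find the optimal modulus of continuity of the gradient.
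\end{abstract}

\section{Introduction}
This paper is about the differentiability of the solution of the following system of integro-partial differential equations (IPDEs) with inter-connected obstacles: for $i\in A:=\{1,\dots,m\}$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\min\big\{u_i-\max_{j\ne i}(u_j-g_{ij})\,;\ \partial_Tu_i+qu_i-\cL u_i-f_i\big\}=0,\\[2pt]
u_i(0,x)=h_i(x),\qquad x\in\R^d.
\end{array}\right.
\end{equation}
Here $T$ is the time left to maturity and $\cL$ is the generator of
\begin{equation}\label{sde}
dX^x_s=b(X^x_s)\,ds+\sigma(X^x_{s-})\,dL_s,\qquad X_0^x=x,
\end{equation}
where $L$ is a L\'evy process. We allow $T=\infty$, and then drop $T$ and $h_i$ from the notation. Time-dependent data are included by taking time as a coordinate of the state.

The solution is the value of a switching problem. A strategy consists of stopping times $\theta_1\le\theta_2\le\cdots$ and modes $\alpha_0=i,\alpha_1,\dots$, with $\alpha_n$ known at $\theta_n$. If $a_s$ denotes the mode at time $s$, then
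\begin{equation}\label{sw}
u_i(T,x)=\sup\E\Big[\int_0^Te^{-qs}f_{a_s}(X^x_s)ds-\sum_{\theta_n<T}e^{-q\theta_n}g_{\alpha_{n-1}\alpha_n}(X^x_{\theta_n})+e^{-qT}h_{a_T}(X^x_T)\Big].
\end{equation}
A single irreversible decision leads to the IPDE with one obstacle $\phi$, solved by
\begin{equation}\label{stop}
u(T,x)=\sup_{\tau\le T}\E\Big[\int_0^\tau e^{-qs}f(X^x_s)ds+e^{-q\tau}\phi(X^x_\tau)\Big].
\end{equation}

Hamad\`ene and Zhao \cite{HZ} proved, for $d=1$, that systems of type \eqref{sys} have a unique continuous viscosity solution; see \cite{HMN} for the current state of that theory. Continuity does not tell the controller where to act. In practice the free boundary is located by the \emph{principle of smooth fit}, which requires the value function to be differentiable across it \cite{PS}. With jumps or degenerate noise this principle can fail.

For the perpetual put on one asset, Alili and Kyprianou \cite{AK} showed that smooth fit holds exactly when $0$ is regular for the lower half-line, and they proposed regularity as the general criterion. See \cite{LM,LY} for other one-dimensional problems. In any dimension, De Angelis and Peskir \cite{DP} obtained $C^1$ regularity provided the boundary points are probabilistically regular for the stopping region. That hypothesis concerns the unknown region and must be checked problem by problem. For diffusions, differentiability in the non-degenerate directions is proved in \cite{Ph,SS,FFR}. Finally, the analytic theory of non-local obstacle problems \cite{Si,CSS,CRS,FRS,RW1,RW2} gives H\"older estimates on the gradient for elliptic operators with one order of differentiability in all directions. To our knowledge, no necessary and sufficient condition on the process was available in dimension $d\ge2$.

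Our purpose is to give one. Let $\cD(x)$ be the set of cluster points of $(X^x_s-x)/|X^x_s-x|$ as $s\downarrow0$ through the times at which $X_s^x\neq x$. By Blumenthal's law it is a.s.\ a deterministic closed subset of the unit sphere. Let
\begin{equation}\label{cone}
\cK(x):=\{p\in\R^d:\ p\cdot\vartheta\ge0\ \text{ for all }\vartheta\in\cD(x)\}.
\end{equation}
The main result, Theorem \ref{main}, says that for $T=\infty$ the jumps of the gradient that can occur at $x$, as the $C^1$ data vary, are exactly the vectors of $\cK(x)$. Thus
\[
u\text{ is differentiable at }x\text{ for all }C^1\text{ data}\iff 0\in\operatorname{int}\operatorname{conv}\cD(x).
\]
The stopping region does not appear in this condition. The same condition, imposed at every point, is sufficient for finite horizons (Theorem \ref{finite}). It is necessary and sufficient for perpetual two-modes switching (Theorem \ref{two}). The obvious extension of the one-dimensional criterion, regularity for all half-spaces, turns out to be insufficient (Corollary \ref{counter}). With three modes a new obstruction appears, and Theorem \ref{three} gives the exact criterion and the optimal modulus for $C^{1,1}$ data.

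Freezing an optimal strategy to produce a subgradient is classical (see \cite{CS,DP,SS}). So is the use of a supersolution inequality to exclude convex kinks \cite{Ph,SS,FFR} or to gain regularity \cite{Si}; this underlies Section 4.2. Two arguments are new, as far as we know. First, the subgradient is almost a martingale along the optimal path, so when it starts at an exposed point of the subdifferential it cannot move at once. This confines the path to a near half-space. Second, a fixed point argument builds a payoff with any admissible jump of the gradient.

Section 2 fixes the framework. Section 3 deals with one obstacle and Section 4 with the system \eqref{sys}. Two auxiliary results are proved in the Appendix.

\section{Preliminaries}
Let $L$ be a L\'evy process in $\R^k$ with Gaussian covariance $Q$ and L\'evy measure $\nu$, endowed with its augmented filtration. We write $B_r$ for the open ball of radius $r$ centred at $0$. The following assumptions are in force throughout.

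\medskip\noindent{\bf Assumptions (A1):}\\
(i) Either $b$ and $\sigma$ are constant, or they are bounded with bounded Lipschitz derivatives and $\E|L_1|^4<\infty$.\\
(ii) $q\ge0$. If $T=\infty$, then $q>0$, and for non-constant coefficients $q$ is large enough for \eqref{flow} to hold.

\medskip
The process $X$ is strong Markov and quasi-left-continuous. Let $J^x$ be the derivative of the flow, and put $\|Z\|_n:=\|\sup_{s\le T}e^{-qs/n}|Z_s|\|_{L^n}$. The standard estimates \cite{Ku} read
\begin{equation}\label{flow}
\begin{array}{ll}
\|X^y-X^x\|_4\le C|y-x|,&\|X^y-X^x-J^x(y-x)\|_2\le C|y-x|^2,\\[3pt]
\|J^x\|_4\le C,&\|J^y-J^x\|_2\le C|y-x|,
\end{array}
\end{equation}
and, for $\delta\le1$,
\begin{equation}\label{short}
\E\sup_{s\le\delta}|J^x_s-I|\le C\sqrt\delta,\qquad \P\big(\sup_{s\le\delta}|X^x_s-x|\ge r\big)\le C_r\delta .
\end{equation}
For constant coefficients $J=I$, so $L$ and the discount rate $q>0$ are arbitrary.

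We use the following notions.

\smallskip\noindent(a) A \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$.

\noindent(b) $C^1_b$ is the space of bounded functions with bounded, uniformly continuous gradient. Finitely many such functions always have gradients with a common modulus. $C_b^{1,1}$ is the subspace of functions with Lipschitz gradient.

\noindent(c) A bounded function $w$ is \emph{$\omega$-semiconvex} if for some $C$ and every $x$ there is $\xi$, with $|\xi|\le C$, such that
\begin{equation}\label{semi}
w(y)\ge w(x)+\xi\cdot(y-x)-C|y-x|\,\omega(|y-x|),\qquad y\in\R^d.
\end{equation}

\noindent(d) A Borel set is \emph{thin} at $x$ if a.s.\ $X^x$ avoids it during some interval $(0,\delta)$. Otherwise $x$ is \emph{regular} for the set, which is then a.s.\ visited at arbitrarily small positive times.

\smallskip
We recall some facts on an $\omega$-semiconvex function $w$ \cite[Ch.~3]{CS}. Its Fr\'echet subdifferential $\partial w(x)$ is non-empty, compact and convex, and has closed graph. All its elements satisfy \eqref{semi}, after enlarging $C$. It is a singleton exactly when $w$ is differentiable at $x$, and $w$ is $C^1$ if this holds everywhere. We shall also use that a compact convex set is the closed convex hull of its exposed points (Straszewicz's theorem).

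Given $x,y$, set $\Delta_s=X^y_s-X^x_s$ and $R_s=|\Delta_s|\omega(|\Delta_s|)+|\Delta_s-J^x_s(y-x)|$. Concavity gives $r'\omega(r')\le(1+r'/r)^2r\omega(r)$, so \eqref{flow} yields
\begin{equation}\label{rem}
\|R\|_2\le C|y-x|\,\omega(|y-x|).
\end{equation}

Consider now \eqref{stop}, with $\phi$ $\omega$-semiconvex and $f\in C^1_b$ having a gradient with modulus $C\omega$. By the general theory \cite{PS}, $u$ is bounded and continuous, and the first time $\tau_x$ at which $(T-s,X^x_s)$ belongs to $S:=\{u=\phi\}$ is optimal. Terms evaluated at an infinite time are zero. Let $\xi(y)$ be the element of least norm of $\partial\phi(y)$, and define
\[
\pi(T,x):=\E\Big[\int_0^{\tau_x}e^{-qs}(J_s^x)^\top\nabla f(X^x_s)ds+e^{-q\tau_x}(J^x_{\tau_x})^\top\xi(X^x_{\tau_x})\Big].
\]

\begin{lem}\label{grad}
The function $u(T,\cdot)$ is $\omega$-semiconvex, uniformly for $T$ in bounded sets, and $\pi(T,x)$ is a subgradient at $x$. On $S$ we have $\pi=\xi$. For every stopping time $\rho\le\tau_x$,
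\begin{equation}\label{mart}
\pi(T,x)=\E\Big[\int_0^{\rho}e^{-qs}(J_s^x)^\top\nabla f(X^x_s)ds+e^{-q\rho}(J^x_{\rho})^\top\pi(T-\rho,X^x_{\rho})\Big].
\end{equation}
In particular, if $\rho\le\tau_x\wedge\delta$ with $\delta\le1$, then
\begin{equation}\label{mart2}
|\pi(T,x)-\E\,\pi(T-\rho,X_\rho^x)|\le C\sqrt\delta.
\end{equation}
\end{lem}
\begin{proof}
Use the stopping time $\tau_x$ for the initial point $y$. We have
\[
\phi(X_s^y)\ge\phi(X_s^x)+\xi(X_s^x)\cdot J^x_s(y-x)-CR_s,
\]
and likewise for $f$. By \eqref{rem}, this gives \eqref{semi} for $u(T,\cdot)$ with the vector $\pi(T,x)$. Identity \eqref{mart} is the strong Markov property combined with the chain rule for the flow. Finally \eqref{mart2} follows from \eqref{short}, since $\pi$ is bounded.
\end{proof}

\section{Smooth fit for the IPDE with one obstacle and the optimal stopping problem}

\begin{thm}\label{main}
Let $T=\infty$ and $x\in\R^d$.

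\noindent(i) Let $f,\phi\in C^1_b$. If $u(x)=\phi(x)$, then $\partial u(x)\subset\nabla\phi(x)+\cK(x)$. If $u(x)>\phi(x)$, then $\partial u(x)-\partial u(x)\subset\cK(x)$.

\noindent(ii) For every $p\in\cK(x)$ there is $\phi\in C^1_b$ such that, with $f=0$,
\[
u(x)=\phi(x)\quad\text{and}\quad\nabla\phi(x)+p\in\partial u(x).
\]
Consequently, $u$ is differentiable at $x$ for all $f,\phi\in C_b^1$ if and only if $\cK(x)=\{0\}$, that is, $\cD(x)$ is not contained in a closed hemisphere. It is $C^1$ for all such data if and only if this holds at every $x$.
\end{thm}

The consequence follows from (i) and (ii) because $\nabla\phi(x)\in\partial u(x)$ whenever $u(x)=\phi(x)$. We prove (i) and (ii) in the next two subsections.

\subsection{Location of the jumps of the gradient}
The following statement allows obstacles with convex kinks, which we need for switching.

\begin{propo}\label{key}
Let $T=\infty$, let $f,\phi$ be as in Lemma \ref{grad}, and let $p$ be an exposed point of $K:=\partial u(x)$. Then either $x\in S$ and $p\in\partial\phi(x)$, or $p-K\subset\cK(x)$.
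\end{propo}
\begin{proof}
Assume that the first alternative fails. Let $h$ be a unit vector such that $p$ is the only maximizer of $p'\mapsto p'\cdot h$ on $K$, and put $x_n=x+h/n$. Adding the inequalities \eqref{semi} at $x$ and at $y$ gives
\begin{equation}\label{mono}
(\pi(y)-p')\cdot(y-x)\ge-C|y-x|\,\omega(|y-x|),\qquad p'\in K.
\end{equation}
Every cluster point of $\pi(x_n)$ lies in $K$, and by \eqref{mono} it maximizes $p'\cdot h$. Hence $\pi(x_n)\to p$.

\step1 \emph{Choice of a neighbourhood.} Fix $\eta>0$, with $2\eta<\operatorname{dist}(p,\partial\phi(x))$ if $x\in S$. There are $\gamma,r>0$ such that, whenever $|y-x|<r$:
\begin{itemize}
\item[(a)] $\pi(y)\cdot h\le p\cdot h+\gamma/8$;
\item[(b)] if $|\pi(y)-p|\ge\eta$, then $\pi(y)\cdot h\le p\cdot h-\gamma$;
\item[(c)] if $y\in S$, then $|\pi(y)-p|\ge\eta$;
\item[(d)] $(\pi(y)-p')\cdot(y-x)\ge-\eta|y-x|$ for all $p'\in K$.
\end{itemize}
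Indeed, by compactness there is $\gamma>0$ such that $(p-p')\cdot h\ge2\gamma$ for all $p'\in K$ with $|p'-p|\ge\eta/2$. Since $\operatorname{dist}(\pi(y),K)\to0$ as $y\to x$, we get (a) and (b). Property (c) holds because $S$ is closed, $\pi=\xi$ on $S$, and $\partial\phi$ has closed graph. Property (d) follows from \eqref{mono}.

\step2 \emph{The subgradient stays close to $p$.} Write $X=X^{x_n}$. Let $\delta\in(0,1]$ and let $F\subset(0,\delta]$ be finite. Let $\rho$ be the minimum of $\tau_{x_n}$, of $\delta$, and of the first $s\in F$ with $|\pi(X_s)-p|\ge\eta$. Put
\[
G=\{\sup_{s\le\delta}|X_s-x|<r\},\qquad B=\{|\pi(X_\rho)-p|\ge\eta\}.
\]
By \eqref{mart2}, (a) and (b),
\[
\pi(x_n)\cdot h\le p\cdot h+\gamma/8-\gamma\,\P(B\cap G)+C\,\P(G^c)+C\sqrt\delta .
\]
By \eqref{short} we can fix $\delta$ such that, for all large $n$, $\P(G^c)\le1/4$ and the last two terms add up to at most $\gamma/16$. For large $n$ we also have $\pi(x_n)\cdot h\ge p\cdot h-\gamma/16$. Thus $\P(B\cap G)\le1/4$ and $\P(G\setminus B)\ge1/2$. Neither $\delta$ nor the threshold for $n$ depends on $F$.

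\step3 \emph{Conclusion.} On $G\setminus B$, property (c) shows that $\rho=\delta<\tau_{x_n}$, and $|\pi(X_s)-p|<\eta$ for all $s\in F$. Fix $p'\in K$. By (d), with probability at least $1/2$,
\begin{equation}\label{half}
(p-p')\cdot(X_s-x)\ge-2\eta|X_s-x|\quad\text{for all }s\in F.
\end{equation}
This is a closed condition and $X^{x_n}\to X^x$ in probability. So \eqref{half} holds for $X^x$ with probability at least $1/2$. Let $F$ increase to the rationals of $(0,\delta]$ and use right-continuity. As $\cD(x)$ is deterministic, $(p-p')\cdot\vartheta\ge-2\eta$ for all $\vartheta\in\cD(x)$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $x\in S$, then $\nabla\phi(x)\in K$, so every exposed point of $K$ lies in the closed convex set $\nabla\phi(x)+\cK(x)$. If $x\notin S$, every exposed point lies in $p'+\cK(x)$ for each $p'\in K$. In both cases Straszewicz's theorem concludes.
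\end{proof}

\subsection{Construction of a payoff with a prescribed jump}
\begin{propo}\label{constr}
Let $T=\infty$, $f=0$ and $p\ne0$. Assume that, for some modulus $\omega$, the set
\begin{equation}\label{N0}
N_0:=\{y\ne x:\ p\cdot(y-x)\le-|y-x|\,\omega(|y-x|)\}
\end{equation}
is thin at $x$. Then there is $\phi\in C^1_b$ with $u(x)=\phi(x)$ and $\nabla\phi(x)+p\in\partial u(x)$. If $\omega$ is linear, $\phi$ is $C^\infty$ and constant outside a compact set.
\end{propo}

Lemma \ref{thin} in the Appendix provides such an $\omega$ for every non-zero $p\in\cK(x)$. So this proposition implies Theorem \ref{main}(ii), the case $p=0$ being trivial.

\begin{proof}
We may take $x=0$, and we write $X=X^0$, $J=J^0$ and $T_R=\inf\{s:|X_s|\ge R\}$. The payoff will be a narrow peak at $0$ inside a well. The height and the slope of the peak are found by a fixed point.

\step1 \emph{The peak.} For $M\ge1$ put
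\[
\varpi(r)=4\omega(r)+2Mr,\qquad F(y)=\int_0^{|y|}\varpi(r)dr,\qquad N=\{y\neq0:\ p\cdot y+\tfrac12F(y)\le0\}.
\]
Since $\varpi$ is concave, $F(y)\ge\frac12|y|\varpi(|y|)$ and $|\nabla F(y)-\nabla F(y')|\le3\varpi(|y-y'|)$. It follows that
\begin{equation}\label{F1}
N\subset N_0\cap\overline B_{2|p|/M},\qquad|\nabla F|\le4|p|\ \text{ on }N,
\end{equation}
\begin{equation}\label{F2}
|F(y'+v)-F(y')-\nabla F(y')\cdot v|\le3F(v)\le3(1+|v|/|y|)^2F(y),\qquad y\neq0.
\end{equation}
For $z=(c,\lambda)\in\R\times\R^d$ let $\phi^z(y)=c+\lambda\cdot y-F(y)$.

\step2 \emph{The constants.} We choose them in the following order.

Let $C_0\geq1$ depend only on the constants in \eqref{flow} and be large enough for \eqref{bb} and \eqref{low} below. Take $\eps\le1/2$ with $C_0\sqrt\eps\le1/4$.

Next take $R$ such that $X$ visits $N_0$ before $T_R$ with probability at most $\eps$. This is possible. If $X$ leaves $0$ instantaneously, then $T_R\to0$ as $R\to0$, and $N_0$ is thin. Otherwise, by the strong Markov property, $X$ leaves $0$ by a jump or never, and $T_R$ is the time of that jump for small $R$.

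Fix a smooth function $\phi_0$ with values in $[-1,1]$, equal to $-1$ on $B_{R/2}$ and to $1$ outside $B_R$. Set
\[
\Lambda=2C_0\|\nabla\phi_0\|_\infty+4|p|,\qquad \kappa=\inf_{\P(B)\ge1/2}\E[(1-e^{-qT_{R/2}})\1_B]>0,
\]
and let $Z=[0,1-\kappa]\times\overline B_\Lambda$.

Finally take $M$ so large that $N\subset B_{R/4}$ and that, for all $z\in Z$, we have $\phi^z\le1$ everywhere and $\phi^z\le-2$ outside $B_{R/4}$. One more lower bound on $M$ is imposed in Step 3.

Let $\chi$ be smooth and non-decreasing, with $\chi(t)\ge t$ for all $t$, $\chi(t)=t$ for $t\ge-1/2$, and $\chi(t)=-1$ for $t\le-2$. For $z\in Z$ define
\[
\phi=\chi(\phi^z)\ \text{ on }B_{R/2},\qquad\phi=\phi_0\ \text{ elsewhere}.
\]
Then $\phi$ has the announced regularity, and $\max(\phi^z,\phi_0)\le\phi\le1$. Let $u^z$ be its value function.

\step3 \emph{Stopping times that rarely use the peak.} For a stopping time $\tau$ put $A_\tau=\{\tau<\infty,\,X_\tau\in N\}$. Let $\mathcal T$ be the set of $\tau$ such that $\P(A_\tau)\le\eps$ and $|X_\tau|\ge R/2$ on $\{\tau<\infty\}\setminus A_\tau$. For $\tau\in\mathcal T$ define
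\begin{align*}
a_\tau(z)&=\E\big[e^{-q\tau}\big(\phi^z(X_\tau)\1_{A_\tau}+\phi_0(X_\tau)\1_{A_\tau^c}\big)\big],\\
\beta_\tau(z)&=\E\big[e^{-q\tau}J_\tau^\top\big(\nabla\phi^z(X_\tau)\1_{A_\tau}+\nabla\phi_0(X_\tau)\1_{A_\tau^c}\big)\big].
\end{align*}
These functions of $z$ are affine, with coefficients bounded uniformly in $\tau$. Off $A_\tau$ we have $\tau\ge T_{R/2}$. With \eqref{F1} and the Cauchy--Schwarz inequality, this gives for $z\in Z$
\begin{equation}\label{bb}
a_\tau(z)\le1-\kappa,\qquad|\beta_\tau(z)|\le C_0\|\nabla\phi_0\|_\infty+C_0\sqrt\eps\,(\Lambda+4|p|)\le\Lambda-|p|.
\end{equation}

Now use $\tau$ for the initial point $y$. Bound $\phi(X^y_\tau)$ from below by $\phi^z(X^y_\tau)$ on $A_\tau$, and by $\phi_0(X_\tau^y)$ on $A_\tau^c$. With $\Delta=X^y_\tau-X_\tau$, \eqref{F1} and \eqref{F2} give on $A_\tau$
\[
\phi^z(X^y_\tau)\ge\phi^z(X_\tau)+\nabla\phi^z(X_\tau)\cdot J_\tau y-3(1+|\Delta|/|y|)^2F(y)-(\Lambda+4|p|)|\Delta-J_\tau y|.
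\]
On $A^c_\tau$ we use Taylor's formula for $\phi_0$. By \eqref{flow} and the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
u^z(y)\ge a_\tau(z)+\beta_\tau(z)\cdot y-C_0\sqrt\eps\,F(y)-C_1|y|^2,
\end{equation}
where $C_1$ does not depend on $M$. We require $M\ge4C_1$. The last two terms of \eqref{low} then add up to at least $-F(y)/2$.

\step4 \emph{The fixed point.} Let $\mathcal A$ be the closed convex hull of $\{(a_\tau,\beta_\tau):\tau\in\mathcal T\}$. It is a compact subset of a finite-dimensional space of affine maps. For $z\in Z$ let
\[
\Gamma(z)=\Big\{(a(z),\beta(z)-p):\ (a,\beta)\in\mathcal A,\ a(z)=\sup_{\tau\in\mathcal T}a_\tau(z)\Big\}.
\]
The set $\Gamma(z)$ is non-empty and convex, and $\Gamma$ has closed graph. The time $\tau=\infty$ belongs to $\mathcal T$, so the supremum is non-negative. Together with \eqref{bb}, this shows that $\Gamma(z)\subset Z$. By Kakutani's theorem there is $z=(c,\lambda)\in\Gamma(z)$.

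Inequality \eqref{low} is affine in $(a_\tau,\beta_\tau)$, so it extends to $\mathcal A$. Writing $u=u^z$, we obtain
\begin{equation}\label{fix}
c=\sup_{\tau\in\mathcal T}a_\tau(z),\qquad u(y)\ge c+(\lambda+p)\cdot y-\tfrac12F(y),\quad y\in\R^d.
\end{equation}

\step5 \emph{The origin is a stopping point.} Near $0$ we have $\phi=\phi^z$, so $\phi(0)=c$ and $\nabla\phi(0)=\lambda$. Suppose that $u(0)>c$, so that $0\notin S$.

If $y\in S\cap B_{R/2}$, then $\phi(y)=u(y)\ge0$, hence $u(y)=\phi^z(y)$. By \eqref{fix} this forces $y\in N$. Moreover $S$ contains the complement of $B_R$, where $\phi$ attains its maximum $1$. So the optimal time $\tau_0$ is at most $T_R$. By the choice of $R$ it belongs to $\mathcal T$. Therefore $u(0)=a_{\tau_0}(z)\le c$, a contradiction.

Thus $u(0)=\phi(0)=c$. Since $F(y)=o(|y|)$, \eqref{fix} gives $\lambda+p\in\partial u(0)$.
\end{proof}

\subsection{Applications of the criterion}
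\begin{cor}\label{ex}
Let $T=\infty$.

\noindent(i) Let $d=1$. Then $u$ is differentiable at $x$ for all $C^1_b$ data if and only if $x$ is regular for both $(-\infty,x)$ and $(x,\infty)$. Otherwise differentiability fails for a $C^\infty$ payoff.

\noindent(ii) If $\sigma(x)Q\sigma(x)^\top$ is invertible, then $\cK(x)=\{0\}$.

\noindent(iii) Let $X^x=x+L$, where $L$ is symmetric and is neither zero nor compound Poisson. If its law is invariant under a group of orthogonal maps acting irreducibly on $\R^d$, then $\cK\equiv\{0\}$.
\end{cor}
\begin{proof}
(i) Here $\cD(x)\subset\{-1,1\}$. If a half-line is thin, Proposition \ref{constr} applies with $\omega(r)=r$.

(ii) The variable $(X^x_s-x)/\sqrt s$ converges in law to a non-degenerate Gaussian vector. By Blumenthal's law, $x$ is regular for every non-empty open cone with vertex $x$.

(iii) The set $\cD$ is non-empty, symmetric and invariant. So it spans $\R^d$, and $\cK=\cD^\perp=\{0\}$.
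\end{proof}

Part (iii) covers all isotropic processes of infinite activity, and all those with i.i.d.\ symmetric coordinates. This includes operators of order zero, such as the generator of the variance gamma process.

\begin{cor}\label{counter}
Let $X^x=x+(Y,W)$, where $Y$ is a symmetric $a$-stable process on $\R$ with $a<1$, and $W$ is an independent Brownian motion in $\R^3$. Then $0$ is regular for every open half-space bounded by a hyperplane through $0$. Nevertheless, for $T=\infty$ and any $q>0$, there is a $C^\infty$ payoff whose value function is not differentiable.
\end{cor}
\begin{proof}
Each projection is symmetric with a continuous law, which gives the first claim. Choose $\gamma,\gamma'$ with $1<2\gamma<\gamma'<1/a$. For all small $s$ we have a.s.\ $|Y_s|\le s^{\gamma'}$ (Khintchine, see \cite[\S47]{Sa}) and $|W_s|\ge s^{\gamma}$ (Dvoretzky--Erd\H os \cite{DE}). So $|Y_s|=o(|W_s|^2)$. Hence \eqref{N0} is thin for $p=(1,0,0,0)$ and $\omega(r)=r$, and Proposition \ref{constr} applies.
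\end{proof}

\subsection{Finite horizon}
\begin{thm}\label{finite}
Let $0<T<\infty$ and $f,\phi\in C^1_b$. If $u(T,x)=\phi(x)$, then $\partial u(T,\cdot)(x)\subset\nabla\phi(x)+\cK(x)$. If $\cK\equiv\{0\}$, then $u(T,\cdot)$ is $C^1$ on $\R^d$.
\end{thm}
\begin{proof}
For the first claim we repeat the proof of Proposition \ref{key}. We take $K=\partial u(T,\cdot)(x)$ and an exposed point $p\ne\nabla\phi(x)$, and replace $\pi(X_s)$ by $\pi(T-s,X_s)$. As $u$ is jointly continuous and uniformly semiconvex, its spatial subdifferential has closed graph in $(T,x)$. So $\pi(T,x_n)\to p$, and (a)--(c) hold for $\pi(T-s,y)$ when $s$ is small.

Since $u$ is non-decreasing in the horizon and $u\ge\phi$, \eqref{semi} gives
\[
\phi(x)\ge u(T-s,x)\ge\phi(y)+\pi(T-s,y)\cdot(x-y)-C|y-x|\omega(|y-x|).
\]
This is (d) for $p'=\nabla\phi(x)$. Steps 2 and 3 then yield $p-\nabla\phi(x)\in\cK(x)$, and Straszewicz's theorem gives the claim.

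Assume now that $\cK\equiv\{0\}$. At each point $(\theta,z)$ of the closed set $S$, including those with $\theta=0$, the subdifferential is $\{\nabla\phi(z)\}$. By the closed graph property, $\pi(\theta,y)\to\nabla\phi(z)$ as $y\to z$, uniformly for $(\theta,z)$ in compact subsets of $S$.

Apply \eqref{mart} at $x$ and at $y$ with the same time $\rho=\tau_x\wedge\tau_y$. One of the points $(T-\rho,X^x_\rho)$ and $(T-\rho,X^y_\rho)$ lies in $S$. By \eqref{flow}, the difference of the values of $\pi$ at these points tends to $0$ in probability as $y\to x$. Using \eqref{flow} again, $\pi(T,y)\to\pi(T,x)$. Thus the Lipschitz function $u(T,\cdot)$ has a continuous gradient.
\end{proof}

\section{Smooth fit for the system of IPDEs with inter-connected obstacles}
We now turn to \eqref{sys} and \eqref{sw}.

\medskip\noindent{\bf Assumptions (A2):} The functions $f_i,g_{ij},h_i$ belong to $C^1_b$. For $i\ne j$ we have $g_{ij}\ge g_0>0$ and, if $T<\infty$, $h_i\ge h_j-g_{ij}$.

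\medskip
We use the standard description of the solution (see \cite{DHP} and the Appendix of \cite{HZ}; discounting makes no difference). The $u_i$ are bounded and continuous, and they satisfy the dynamic programming principle. Each $u_i$ is the value of the stopping problem with running reward $f_i$, obstacle $\Phi_i:=\max_{j\ne i}(u_j-g_{ij})$ and terminal reward $h_i$. It is optimal to switch, each time the current obstacle is reached, to a mode attaining the maximum.

By Lemma \ref{count} in the Appendix, $u_i(T,\cdot)$ is $\omega$-semiconvex, where $\omega$ is a modulus for the gradients of the data. So is $\Phi_i$.

\subsection{Two modes, and the role of ties}
Let $I_i(x)$ be the set of modes $j\ne i$ with $u_i(x)=u_j(x)-g_{ij}(x)$.

\begin{thm}\label{two}
Let $T=\infty$.

\noindent(i) Assume (A2) and $\cK(x)=\{0\}$. Then $u_i$ is differentiable at $x$ if $I_i(x)$ is empty. The same holds if $I_i(x)=\{j\}$ and $u_j$ is differentiable at $x$.

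\noindent(ii) Let $m=2$. Then $u_1$ and $u_2$ are differentiable at $x$ for all data satisfying (A2) if and only if $\cK(x)=\{0\}$.
\end{thm}
\begin{proof}
(i) Apply Proposition \ref{key} with $\phi=\Phi_i$. If some exposed point satisfies the second alternative, then $\partial u_i(x)$ is a singleton. This is always the case when $I_i(x)$ is empty. Otherwise all exposed points lie in $\partial\Phi_i(x)$. If $I_i(x)=\{j\}$, then $\Phi_i=u_j-g_{ij}$ near $x$, so this set is a singleton.

(ii) Since $g_{12}+g_{21}>0$, one of $I_1(x)$ and $I_2(x)$ is empty. So (i) gives sufficiency. Conversely, given $\phi$, let $\ell=1+\|\phi\|_\infty$ and take
\[
f_1=0,\qquad f_2=q\ell,\qquad g_{12}=\ell-\phi,\qquad g_{21}=1.
\]
It never pays to leave mode 2, so $u_2=\ell$, and $u_1$ is the value \eqref{stop} with $f=0$. Theorem \ref{main}(ii) concludes.
\end{proof}

\subsection{Three or more modes: criterion and optimal modulus}
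When two target modes are tied, the obstacle $\Phi_i$ may have a convex kink. Removing it takes more than the condition $\cK=\{0\}$. For $p\in\R^d$ and $\delta>0$ put
\[
M(x,p,\delta):=\frac{p^\top\sigma(x)Q\sigma(x)^\top p}{\delta}+\int_{|v|\le1}\min\Big\{\frac{|p^\top\sigma(x)v|^2}{\delta},\,|p^\top\sigma(x)v|\Big\}\nu(dv).
\]
As $\delta\downarrow0$ this quantity increases. It tends to $\infty$ exactly when $p^\top\sigma(x)L$ has unbounded variation. Let $M_*(x,r)=\inf_{|e|=1}M(x,e,r)$.

\begin{thm}\label{three}
Let $0<T\le\infty$. Assume (A2), with data in $C^{1,1}_b$.

\noindent(i) Let $w=u_i(T,\cdot)$ and $p\in\partial w(x)-\partial w(y)$. Then
\begin{equation}\label{Mb}
M(x,p,\delta)\le C\quad\text{for all }\delta>|p\cdot(x-y)|+|x-y|^2.
\end{equation}
In particular, assume that $e^\top\sigma(x)L$ has unbounded variation for all $x$ and all $e\ne0$. Then $w$ is $C^1$ and
\begin{equation}\label{mod}
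|\nabla w(x)-\nabla w(y)|\le\frac C{M_*(x,|x-y|)},\qquad 0<|x-y|\le1.
\end{equation}

\noindent(ii) Let $m\ge3$, $X^x=x+L$, $|e|=1$ and $0<r\le1/2$. There are smooth data, with $C^{1,1}_b$ norms and $g_0$ controlled independently of $e$ and $r$, such that $w=u_1(T,\cdot)$ satisfies
\begin{equation}\label{sharp}
w(2re)+w(-2re)-2w(0)\ge\frac r{1+M(0,e,r)}.
\end{equation}
If $e\cdot L$ has bounded variation, there are smooth data for which $w$ is not differentiable.
\end{thm}

Thus, for a L\'evy state and $m\ge3$, smooth fit holds for all smooth data if and only if every non-zero projection of $L$ has unbounded variation. In that case the modulus \eqref{mod} cannot be improved.

\begin{proof}
\step1 \emph{A supersolution inequality.} We claim that, for $s\le1$,
\begin{equation}\label{super}
\E\,w(X^z_s)\le w(z)+Cs,\qquad z\in\R^d.
\end{equation}
Staying in mode $i$ during $[0,s]$ gives $\E\,w(X_s^z)\le u_i(T+s,z)+Cs$. This settles the case $T=\infty$.

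Let $T<\infty$. Apply Dynkin's formula to $e^{-qt}h_{a_t}(X_t)$ along any strategy. Since $h_j\ge h_l-g_{jl}$, we get $u_j(s,\cdot)\le h_j+Cs$ for all $j$. By dynamic programming, $u_i(T+s,\cdot)\le u_i(T,\cdot)+Cs$, and \eqref{super} follows.

Let $\cL_0$ be the generator obtained by suppressing the jumps of $L$ larger than $1$. Suppressing them changes the left side of \eqref{super} by $O(s)$. Hence
\begin{equation}\label{test}
\cL_0\Psi(z)\le C
\end{equation}
whenever $\Psi$ is smooth with bounded second derivatives and $w-\Psi$ has a global minimum at $z$.

\step2 \emph{Proof of (i).} The vector $p$ is bounded, so we may assume $\delta\le1$. Write $p=\xi-\xi'$ with $\xi\in\partial w(x)$ and $\xi'\in\partial w(y)$, and set
\[
l(z)=w(x)+\xi\cdot(z-x),\qquad l'(z)=w(y)+\xi'\cdot(z-y),\qquad\zeta=l-l'.
\]
Let $\Lambda$ be the constant in \eqref{semi} for $\omega(r)=r$. Then
\[
w(z)\ge\max(l,l')(z)-2\Lambda|z-x|^2-2\Lambda\delta,\qquad\zeta(x)=\zeta(y)+p\cdot(x-y)\le(\Lambda+1)\delta.
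\]
Put $\delta_1=5(3\Lambda+1)\delta$ and $\Theta(t)=\sqrt{t^2+\delta_1^2}-\delta_1$. We have $0\le\Theta(t)\le|t|$, and $|t|-\Theta(t)\ge\delta_1/2$ when $|t|\ge\delta_1$. Consider
\[
\Psi(z)=\tfrac12\big(l+l'+\Theta(\zeta)\big)(z)-(2\Lambda+1)|z-x|^2.
\]
Then $(w-\Psi)(x)\le(\Lambda+1)\delta$, while
\[
(w-\Psi)(z)\ge\tfrac12\big(|\zeta|-\Theta(\zeta)\big)(z)+|z-x|^2-2\Lambda\delta.
\]
So $w-\Psi$ has a global minimum at a point $z$ with $|\zeta(z)|<\delta_1$ and $|z-x|^2\le C\delta$.

The function $\Theta$ is convex, and $\Theta''\ge c/\delta$ on $[-2\delta_1,2\delta_1]$. Hence, for $|t|\le\delta_1$,
\[
\Theta(t+a)-\Theta(t)-\Theta'(t)a\ge c\min(a^2/\delta,|a|).
\]
The drift and the other terms of $\Psi$ contribute a bounded amount to $\cL_0\Psi(z)$. Therefore \eqref{test} gives $M(z,p,\delta)\le C$. Since $\sigma$ is Lipschitz,
\[
M(x,p,\delta)\le4M(z,p,\delta)+C|z-x|^2/\delta\le C,
\]
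which is \eqref{Mb}.

Taking $y=x$ and $\delta\to0$ shows that $p^\top\sigma(x)L$ has bounded variation for every $p\in\partial w(x)-\partial w(x)$. This gives differentiability.

For \eqref{mod}, let $r=|x-y|$ and $p=\nabla w(x)-\nabla w(y)$. If $|p|\le r$, use $M_*(x,r)\le C/r$. Otherwise take $\delta=3|p|r$ and note that $M(x,p,\delta)\ge\frac13|p|M(x,p/|p|,r)$.

\step3 \emph{Proof of (ii).} Let $\eps=1/(1+M(0,e,r))$. Set $g_{12}=g_{13}=1$ and all other costs equal to $10$. Take
\[
h_1=0,\qquad h_2=-h_3=\eps\sin(e\cdot x),\qquad f_1=-\ell,\qquad f_j=(q-\cL)h_j\ \ (j\ge2),
\]
where $h_j=0$ for $j>3$, and the constant $\ell$ is chosen below. Never switching gives $u_j\ge h_j$ for $j\ge2$. Hence $u_1\ge\eps|\sin(e\cdot x)|-1$.

Let $\Xi(x)=(\sin^2(e\cdot x)+r^2)^{1/2}$. As a function of $e\cdot x$ it is bounded by $2$, its first derivative by $1$, and its second derivative by $C/r$. So $\eps\,\cL\Xi\le C$. For $0\le\theta\le T$ put
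\[
W_1(\theta,x)=\eps\,\Xi(x)-\theta/T,\qquad W_j=h_j\ \ (j\ge2).
\]
If $T=\infty$, take $W_1=\eps\,\Xi-1$ instead. For $\ell$ large, independently of $e$ and $r$, the family $(W_j)$ is a classical supersolution of \eqref{sys}. By It\^o's formula it dominates the payoff of every strategy. Thus
\[
\eps|\sin(e\cdot x)|\le w(x)+1\le\eps\,\Xi(x).
\]
Since $2\sin(2r)-2r\ge r$, we get \eqref{sharp}.

If $e\cdot L$ has bounded variation, take $\eps=1/(1+M(0,e,0+))>0$. The same data then work for every $r$, and $w(x)=\eps|\sin(e\cdot x)|-1$.
\end{proof}

\begin{rem}
For an isotropic $\alpha$-stable process, \eqref{mod} gives $u_i\in C^{1,\alpha-1}$ if $\alpha>1$, and a logarithmic modulus for the gradient if $\alpha=1$. Both are optimal when $m\ge3$. This is less than the $C^{1,\alpha/2}$ regularity of the problem with one smooth obstacle \cite{CSS}. For $\alpha<1$ and $T=\infty$, smooth fit always holds with two modes, by Theorem \ref{two} and Corollary \ref{ex}, and it can fail with three.
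\end{rem}

When the data depend on time, unbounded variation is the criterion even for one obstacle.

\begin{cor}\label{time}
Consider the perpetual stopping problem for the state $(t+s,x+L_s)$. Its value is differentiable in $x$ for all $C_b^{1,1}$ data, depending on $(t,x)$, if and only if every non-zero projection of $L$ has unbounded variation.
\end{cor}
\begin{proof}
The stopping problem is a two-modes problem, as in the proof of Theorem \ref{two}. If all projections have unbounded variation, \eqref{Mb} shows that any two subgradients at a point have the same spatial part.

If $e\cdot L$ has bounded variation, then $e\cdot L_s/s$ converges as $s\downarrow0$ \cite[\S43]{Sa}. So, for a large constant $\ell$, we have $\ell s+e\cdot L_s>0$ for all small $s$. Proposition \ref{constr} applies with $p=(\ell,e)$ and $\omega(r)=r$.
\end{proof}

\begin{rem}
One case is not settled by these results: autonomous $C^{1,1}$ data with one obstacle or two modes, in dimension $d\ge2$. For $T=\infty$ it is sufficient that $\cK(x)$ contain no $p\neq0$ for which $p^\top\sigma(x)L$ has bounded variation. It is necessary that no set \eqref{N0} with linear $\omega$ be thin. We do not know an exact criterion between these two.
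\end{rem}

\section{Appendix}
\subsection{From thin cones to a thin $C^1$ domain}
\begin{lem}\label{thin}
If $p\in\cK(x)$ and $p\ne0$, there is a modulus $\omega$ such that the set \eqref{N0} is thin at $x$.
\end{lem}
\begin{proof}
Take $x=0$ and $X=X^0$. By the definition of $\cK(0)$, each cone $N_k=\{y\ne0:p\cdot y\le-|y|/k\}$ is thin at $0$.

Let $\rho_{k,r}>0$ be the hitting time of $N_k\cap\overline B_r$. When it is finite, $X_{\rho_{k,r}}\in N_k\cap\overline B_r$ a.s. Indeed the only other possibility is $X_{\rho_{k,r}}=0$, and thinness together with the strong Markov property rules it out. As $r\downarrow0$ these times increase to some $\rho_k>0$. By quasi-left-continuity, $X_{\rho_k}=0$ on $\{\rho_k<\infty\}$.

\step1 \emph{There is $t_0>0$ with $\P(\inf_k\rho_k\le t_0)\le1/4$.} If $\{0\}$ is thin at $0$, this is clear, since each finite $\rho_k$ is a return time to $0$. So assume that $0$ is regular for $\{0\}$. We show that $\rho_k=\infty$ a.s.

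Suppose that $\P(\rho_k<\infty)=2c>0$. By the strong Markov property at $\rho_{k,r}$, there are $y_n\in N_k\cap\overline B_{1/n}$ such that $X^{y_n}$ hits $0$ by time $1/n$ with probability at least $c$. Fix $\eps\in(0,1)$ so small that $y+\overline B_{3\eps|y|}\subset N_{2k}$ for all $y\in N_k$. By \eqref{flow} and \eqref{short}, for all small $\delta$ and all $|y|\le\delta$,
\begin{equation}\label{transl}
\P\big(\sup_{s\le\delta}|X^y_s-X_s-y|>\eps|y|\big)\le c/4.
\end{equation}
Fix such a $\delta$ and let $n$ be large. By \eqref{transl}, $X$ enters $D_n:=-y_n+\overline B_{\eps|y_n|}$ by time $1/n$ with probability at least $3c/4$. Since $0$ is regular for $\{0\}$, the probability that $X$ vanishes somewhere in $(1/n,\delta]$ tends to $1$. So, with probability at least $c/2$, $X$ enters $D_n$ and returns to $0$ afterwards, by time $\delta$.

By the strong Markov property, there is $z\in D_n$ such that $X^z$ hits $0$ by time $\delta$ with probability at least $c/2$. By \eqref{transl} again, with probability at least $c/4$ the process $X$ enters
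\[
-z+\overline B_{\eps|z|}\subset y_n+\overline B_{3\eps|y_n|}\subset N_{2k}
\]
by time $\delta$. As $\delta$ is arbitrarily small, this contradicts the thinness of $N_{2k}$.

\step2 Choose $r_k$ strictly decreasing to $0$ with $\P(\rho_{k,r_k}\le t_0<\rho_k)\le2^{-k-2}$. Let $\omega$ be a modulus such that $\omega\ge1/k$ on $(r_{k+1},r_k]$ for all $k\geq1$. Then $N_0\cap\overline B_{r_1}\subset\bigcup_k(N_k\cap\overline B_{r_k})$. With probability at least $1/2$, $X$ avoids this union up to time $t_0$. By Blumenthal's law, $N_0$ is thin.
\end{proof}

\subsection{Semiconvexity of the value of the switching problem}
\begin{lem}\label{count}
Assume (A2), and let the gradients of the data have modulus $C\omega$. Then $u_i(T,\cdot)$ is $\omega$-semiconvex.
\end{lem}
\begin{proof}
Take the optimal strategy for $(i,x)$ and put $\mathcal N=\sum_{\theta_n<T}e^{-q\theta_n/2}$. The strategy remains optimal after any stopping time $\rho$. The values and the rewards are bounded, and each switch costs at least $g_0$. Hence the conditional expected number of switches in $[\rho,\rho+1]$ is at most $C$.

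Summing over unit intervals, we get $\E\mathcal N\le C$ and $\E[\sum_{l\ge n}e^{-q\theta_l/2}\,|\,\mathcal F_{\theta_n}]\le C$, where only times $\theta_l<T$ are counted. Therefore $\E\mathcal N^2\le2C\,\E\mathcal N\le C$.

Use the same strategy for the initial point $y$, and expand every term of \eqref{sw} to first order around $X^x$. By \eqref{flow}, the linear part is $\xi\cdot(y-x)$ with $|\xi|\le C$. By \eqref{rem}, the remainder is at most
\[
C\,\E\Big[(1+\mathcal N)\sup_{s\le T}e^{-qs/2}R_s\Big]\le C\|R\|_2\le C|y-x|\,\omega(|y-x|).
\]
This proves \eqref{semi}.
\end{proof}

\end{document}
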